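\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true, allcolors=MidnightBlue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fj}{\mathfrak{j}}
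\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Orbits in the cohomology of higher Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimple part of the orbit of every irreducible constituent of the cohomology of a higher Deligne--Lusztig variety; in particular, a constituent is nilpotent if and only if the parameter is trivial on the last reduction kernel of the torus. We also show that every orbit occurs, which proves a conjecture of Letellier on invariant characters. These results hold for all reductive groups, levels and characteristics. Under a mild condition on the residue characteristic, always satisfied by $\GL_n$, we then prove that Lusztig's varieties afford all the representations with a given orbit exactly when the orbit is regular semisimple, or is semisimple and the level is two; on a non-semisimple orbit they afford at most $1/q$ of the Plancherel measure. Finally we show that Chen's flag construction affords every irreducible representation of $\GL_n$ and $\SL_n$ over truncated power series.
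\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\cO$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\Fq$ of characteristic $p$, and let $\mathbb{G}$ be a connected reductive group over $\cO_r:=\cO/\pi^r$, where $r\geq2$. The finite group $\mathbb{G}(\cO_r)$ is the group of rational points of an algebraic group $G$ over $\Fq$. Extending the level one theory of \cite{DL76}, Lusztig \cite{Lus04} attached to a character $\theta$ of a maximal torus a virtual representation $R_{T,U}^{\theta}$, realised in the cohomology of a variety $L^{-1}(FU)$; see \cite{Sta09} for $\mathrm{char}\,\cO=0$. On the algebraic side, restriction to the last reduction kernel $G^{r-1}$ attaches to each irreducible representation a coadjoint orbit. We study three questions on the interaction of the two constructions:
\begin{itemize}
\item what can be said about the orbits found in a given $R_{T,U}^{\theta}$;
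\item whether every orbit is found in some $R_{T,U}^{\theta}$;
\item how many of the representations with a given orbit are reached in this way.
\end{itemize}

\vspace{2mm} On the first question, Lusztig \cite[2.2]{Lus04} showed that two parameters giving a common constituent have geometrically conjugate restrictions to $T^{r-1}$. Chen \cite[Theorem~3.3]{Che20} proved, for $\cO=\Fq[[\pi]]$ and $p$ not too small, that $\pm R_{T,U}^{\theta}$ is not nilpotent if $\theta$ is regular, in general position, and non-trivial on the identity component of the first reduction kernel of the centre. Chen and Stasinski \cite[Theorem~3.7]{CS23} then dropped the condition on the centre and showed that the orbit is regular semisimple. For non-regular $\theta$ there are now explicit descriptions of $R_{T,U}^{\theta}$, under conditions on $p$ and $T$; see for example \cite{Cha24,Nie24,CO25}. In Section~\ref{sec:orbits} we impose no condition on $p$, $T$, $U$ or $\theta$, and we treat each cohomology group separately. We prove that the orbit of any constituent of $H_c^i(L^{-1}(FU))_{\theta}$ has semisimple part $\theta|_{(T^{r-1})^F}$. Thus \emph{a constituent is nilpotent if and only if $\theta$ is trivial on $(T^{r-1})^F$}; see Theorem~\ref{thm:orbit}.

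\vspace{2mm} For $\cO_r=\Fq[\pi]/\pi^2$, a positive answer to the second question is a conjecture of Letellier \cite{Let09} on the invariant characters of a finite Lie algebra. It was verified for $\GL_2$ and $\GL_3$ in \cite[Proposition~5.1]{CS17}, and \cite[Section~6]{Che20} proves a variant for $\GL_n$ in which a larger family of representations is allowed. In Section~\ref{sec:all orbits} we prove \emph{Letellier's conjecture for every reductive group}, together with its analogue for every $\cO$ and $r$; see Theorem~\ref{thm:every orbit} and Corollary~\ref{coro:Letellier}.

\vspace{2mm} On the third question, Stasinski \cite{Sta11}, building on computations in \cite{Lus04}, found nilpotent representations of $\SL_2(\Fq[\pi]/\pi^2)$ that occur in none of the varieties $L^{-1}(xU)$, $x\in G$; and \cite[Section~3]{Che20} suggests that few nilpotent representations should be reached in general. In Section~\ref{sec:missing} we show that nilpotent representations are missing for every $\mathbb{G}$ other than a torus, and every $\cO$ and $r$ (Corollary~\ref{coro:missing}). Under a condition $(*)$, which holds for $\GL_n$ and whenever $p$ is very good, we prove that \emph{on a non-semisimple orbit these varieties afford at most $1/q$ of the Plancherel measure}, a bound that is attained. Under the same condition, \emph{they afford all the representations with a given orbit if and only if the orbit is regular semisimple, or is semisimple and $r=2$} (Theorem~\ref{thm:complete}). We do not obtain a list of the individual representations afforded in the remaining orbits, and we do not know whether $(*)$ can be removed from these two statements.

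\vspace{2mm} To reach the missing representations, Chen introduced virtual representations $R_{\cF,C}^{\theta}$ attached to flags. He showed that they afford the nilpotent representations of $\GL_n$, those of $\SL_n$ when $p\nmid n$, and the regular representations of $\GL_n$ \cite[Theorem~5.2, Corollary~6.2]{Che20}. In Section~\ref{sec:flags} we prove that \emph{they afford every irreducible representation} of both groups, for every $p$; see Theorem~\ref{thm:flags}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, mainly following \cite{Lus04,Sta09}, and collect some facts on coadjoint orbits.

\vspace{2mm} Put $k=\overline{\mathbb{F}}_q$. The Greenberg functor turns $\mathbb{G}$ into a connected algebraic group $G$ over $k$, with a Frobenius $F$ such that $G^F=\mathbb{G}(\cO_r)$. We write $L(g)=g^{-1}F(g)$. If $\mathrm{char}\,\cO=0$ we replace all varieties by their perfections, which affects neither points nor cohomology. By a maximal torus, Borel, Levi, parabolic or root subgroup of $G$ we mean the subgroup coming from a subgroup scheme of that kind over $\cO^{\mathrm{ur}}/\pi^r$. For such a subgroup $H$, we denote by $H_1$ its reduction modulo $\pi$, by the corresponding gothic letter the Lie algebra of $H_1$, and by $H^i$ the kernel of reduction modulo $\pi^i$ (with $H^0=H$). The image of $g\in G$ in $G_1$ is $\bar g$.

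\vspace{2mm} For $1\leq i\leq r-1$ we identify $G^i/G^{i+1}$ with $\fg$, so that commutators induce the Lie bracket; in particular $G^{r-1}=\fg$. The class in $\fg$ of an element of $G^i$ is called its \emph{leading term} (it may be zero). By the smoothness results of \cite[XXII]{SGA3}, $F$-stable maximal tori of $G_1$ lift to $F$-stable maximal tori of $G$. Moreover, Borel subgroups of $G$ are conjugate, and they are $G^1$-conjugate if they have the same reduction.

\vspace{2mm} Let $B=TU$ be a Borel subgroup, with $T$ an $F$-stable maximal torus and $U$ the product of the positive root subgroups. Let $\Phi$ be the set of roots, and put $h_{\alpha}=d\check{\alpha}(1)\in\ft$. We write $H_c^i(-)$ for compactly supported cohomology with coefficients in $\Ql$, $\ell\neq p$, and $H_c^*(-)$ for the alternating sum.

\begin{defi}
Let $G^F$ act on the left and $T^F$ on the right of $Y:=L^{-1}(FU)$. For a character $\theta$ of $T^F$, the higher Deligne--Lusztig representation $R_{T,U}^{\theta}$ is the $\theta$-isotypical part $H_c^*(Y)_{\theta}$. (It is $\Ind_{B^F}^{G^F}\theta$ if $FU=U$.)
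\end{defi}

Fix a non-trivial character $\psi$ of $\Fq$. Then $\xi\mapsto\psi_{\xi}:=\psi\circ\xi$ is a bijection from $\fg^{*F}$ to the set of characters of $\fg^F$. For an irreducible representation $\sigma$ of $G^F$, the $\xi$ such that $\psi_{\xi}$ occurs in $\sigma$ form a single $G_1^F$-orbit, the \emph{orbit} of $\sigma$. We write $C(\xi)$ for the stabiliser of $\xi$ in $G_1$, and identify $\ft^*$ with the space of $T_1$-fixed vectors in $\fg^*$, so that $\fu^{\perp}=\ft^*\oplus\fb^{\perp}$. Define $\lambda_{\theta}\in\ft^{*F}$ by $\theta|_{\ft^F}=\psi\circ\lambda_{\theta}$.

\vspace{2mm} For $\lambda\in\ft^*$ put $\Phi_{\lambda}=\{\alpha\in\Phi\mid\lambda(h_{\alpha})=0\}$, and call $\lambda$ \emph{regular} if $\Phi_{\lambda}=\emptyset$. If $\lambda_{\theta}$ is regular, then $\theta$ is regular in the sense of \cite{Lus04}, so we have:

\begin{thm}[{\cite[2.3]{Lus04}, \cite{Sta09}}]\label{thm:Lusztig}
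If $\lambda_{\theta}$ is regular, then $\langle R_{T,U}^{\theta},R_{T,U}^{\theta'}\rangle$ is the number of elements of $N_G(T)^F/T^F$ that carry $\theta$ to $\theta'$.
\end{thm}

\begin{lemm}\label{lemm:coadjoint}
Let $\lambda\in\ft^*$.
\begin{itemize}
\item[(i)] Every element of $\fg^*$ is $G_1$-conjugate to an element of $\fu^{\perp}$.
\item[(ii)] If $\xi\in\lambda+\fb^{\perp}$, then $G_1\lambda$ is the unique closed orbit in the closure of $G_1\xi$.
\item[(iii)] $C(\lambda)^{\circ}$ is reductive with root system $\Phi_{\lambda}$. If $\lambda$ is regular, then $C(\lambda)$ normalises $T_1$, and $U_1\lambda=\lambda+\fb^{\perp}$.
\end{itemize}
\end{lemm}
\begin{proof}
(i) An element of $\fg^*$ gives a section of the vector bundle on $G_1/B_1$ associated with $\fu^*$. This bundle has the same weights as the tangent bundle, so the degree of its top Chern class is the order of the Weyl group. Hence the section has a zero.

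\vspace{2mm} (ii) The orbit $B_1\lambda=U_1\lambda$ is closed since $U_1$ is unipotent, and $G_1/B_1$ is complete, so $G_1\lambda$ is closed. A regular dominant cocharacter contracts $\xi$ to $\lambda$, and an orbit closure contains only one closed orbit.

\vspace{2mm} (iii) The root subgroup of $\alpha$ moves $\lambda$ inside the line $\lambda+(\fg_{-\alpha})^*$, and fixes it exactly when $\lambda(h_{\alpha})=0$. This gives the first assertion. If $\lambda$ is regular, then $C(\lambda)^{\circ}=T_1$, and $U_1\lambda$ is a closed subset of $\lambda+\fb^{\perp}$ of full dimension.
\end{proof}

We call $\xi\in\fg^*$ \emph{semisimple} if it is conjugate to some $\lambda\in\ft^*$, \emph{regular semisimple} if moreover $\lambda$ is regular, and \emph{nilpotent} if it vanishes on a Borel subalgebra. By the lemma, $\xi$ is nilpotent if and only if the closed orbit in the closure of $G_1\xi$ is $\{0\}$. The same words apply to an irreducible representation through its orbit.

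\vspace{2mm} The following condition is assumed only where it is stated:
\begin{itemize}
\item[$(*)$] $p$ is good for $G_1$ and prime to the order of the fundamental group of the derived subgroup of $G_1$, and $\fg$ has a non-degenerate invariant bilinear form defined over $\Fq$.
\end{itemize}
It holds for $\GL_n$, and whenever $p$ is very good. Under $(*)$ we use the form to identify $\fg^*$ with $\fg$. Then $\ft^*=\ft$, $\fu^{\perp}=\fb$ and $\fb^{\perp}=\fu$, and the above notions are the usual ones. We shall use the following standard consequences (see \cite[3.14]{Ste75}, \cite[Chapter~2]{Let05} and \cite{Jan04}). For $\lambda\in\ft^*$ the group $C(\lambda)$ is connected and is a Levi subgroup. The Lie algebra of its derived subgroup is spanned by the $\fg_{\alpha}$ and $h_{\alpha}$ with $\alpha\in\Phi_{\lambda}$, so it is killed by $\lambda$. There is an equivariant bijective morphism $\epsilon$ from the nilpotent variety to the unipotent variety. Springer fibres of nilpotent elements are connected.

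\section{Orbits and (non-)nilpotency}\label{sec:orbits}

Our main tool is a fibrewise vanishing criterion, of a kind familiar from Deligne--Lusztig theory for unipotent groups (compare \cite{Boy12}).

\vspace{2mm} Let $H$ be a connected $F$-stable closed subgroup of $G$, let $\varphi\colon H\to\cA$ be an $F$-equivariant homomorphism to a connected commutative algebraic group, and let $\vartheta$ be a character of $\cA^F$. Put $\chi=\vartheta\circ\varphi|_{H^F}$. We say that a closed subgroup of $H$ \emph{detects} $\chi$ if it contains a connected closed subgroup which $\varphi$ maps, with connected kernel, onto an $F$-stable subgroup $\cA_0$ with $\vartheta|_{\cA_0^F}\neq1$.

\begin{lemm}\label{lemm:vanishing}
Let $V$ be a closed subgroup of $G$, let $x\in G$, and put $S=L^{-1}(xV)$. For $y\in S$ put $V_y=H\cap F(y)VF(y)^{-1}$.
\begin{itemize}
\item[(i)] The map $h\mapsto hy$ identifies $H\cap L^{-1}(V_y)$ with the fibre of $S\to H\backslash G$ through $y$.
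\item[(ii)] Let $S'\subseteq S$ be a closed union of fibres such that $V_y$ detects $\chi$ for all $y\notin S'$. Then $H_c^i(S)\to H_c^i(S')$ is bijective on $\chi$-isotypical parts, for all $i$.
\end{itemize}
\end{lemm}
\begin{proof}
We have $L(hy)=y^{-1}L(h)F(y)$ and $xV=y^{-1}F(y)V$, which gives (i).

\vspace{2mm} Let $\mathcal{L}$ be the $\vartheta$-isotypical part of the direct image of $\Ql$ under the Lang isogeny of $\cA$; it is a multiplicative local system of rank one. By (i), the $\chi$-isotypical part of the $j$-th cohomology group of the fibre through $y$ is $H_c^j(V_y,\varphi^*\mathcal{L})$. If $\vartheta|_{\cA_0^F}\neq1$, then $\mathcal{L}|_{\cA_0}$ is non-trivial, and it stays so after pull-back along a surjective homomorphism with connected kernel. So if $V_y$ detects $\chi$, then $\varphi^*\mathcal{L}$ is non-trivial on $V_y^{\circ}$. A non-trivial multiplicative local system on a connected group has no cohomology, and the same then holds on each coset of $V_y^{\circ}$. By proper base change and the Leray spectral sequence, $\chi$ does not occur in any $H_c^i(S\setminus S')$, and (ii) follows.
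\end{proof}

For $\xi\in\fg^{*F}$ and $\lambda\in\ft^{*F}$ put
$$Y(\xi,\lambda)=\{y\in Y\mid \bar y^{-1}\xi\in\lambda+\fb^{\perp}\}.$$
This closed subvariety is stable under $T^F$ and under the stabiliser of $\xi$ in $G^F$. It lies over the intersection of a classical Deligne--Lusztig variety with a Grothendieck--Springer fibre; intersections of this kind are studied in \cite{Che21}.

\begin{prop}\label{prop:localisation}
The $\psi_{\xi}$-isotypical parts of $H_c^i(Y)_{\theta}$ and of $H_c^i(Y(\xi,\lambda_{\theta}))_{\theta}$ are isomorphic, by restriction. Moreover, $\bar y^{-1}\xi\in\lambda+(\fb+F\fb)^{\perp}$ for all $y\in Y(\xi,\lambda)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lemm:vanishing} with $V=FU$, $H=\fg$, $\varphi=\xi\colon\fg\to\Ga$ and $\vartheta=\psi$. Here $V_y=F(\Ad(\bar y)\fu)$, which detects $\psi_{\xi}$ unless $\xi$ vanishes on it. As $\xi$ is rational, we may therefore replace $Y$ by
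$$Y(\xi)=\{y\in Y\mid \xi_y:=\bar y^{-1}\xi\in\fu^{\perp}\}.$$
For $y\in Y(\xi)$ we have $F(\xi_y)\in(F\fu)^{\perp}$ and $\xi_y=L(\bar y)\cdot F(\xi_y)$, with $L(\bar y)\in FU_1$. The group $FU_1$ preserves $(F\fu)^{\perp}$ and acts trivially on $(F\fu)^{\perp}/(F\fb)^{\perp}=\ft^*$. Hence $\xi_y\in(F\fu)^{\perp}$, and $\xi_y|_{\ft}$ is fixed by $F$. This proves the second assertion, and shows that $Y(\xi)$ is the disjoint union of the finitely many $Y(\xi,\lambda)$.

\vspace{2mm} It remains to see that $t\in\ft^F$ acts by $\psi(\lambda(t))$ on the $\psi_{\xi}$-isotypical part of $H_c^i(Y(\xi,\lambda))$. The fibre through $y\in Y(\xi,\lambda)$ is the group $Q=\fg\cap L^{-1}(V_y)$, which $t$ preserves and translates by $\Ad(\bar y)t$. Since $V_y$ is connected, $Q=Q^{\circ}+\fg^F$. Since $\xi(V_y)=0$, we have $\xi(Q)\subseteq\Fq$, so $\xi(Q^{\circ})=0$. Write $\Ad(\bar y)t=v+z$ with $v\in Q^{\circ}$ and $z\in\fg^F$; then $\xi(z)=\lambda(t)$. Translation by $v$ is trivial on the cohomology of $Q$ \cite[6.5]{DL76}, so $t$ acts on its $\psi_{\xi}$-isotypical part by $\psi(\lambda(t))$. As $t$ has finite order, the claim follows from the Leray spectral sequence.
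\end{proof}

Now we can prove:

\begin{thm}\label{thm:orbit}
Let $T$, $U$, $\theta$ and $i$ be arbitrary. Let $\sigma$ be an irreducible constituent of $H_c^i(Y)_{\theta}$, and let $\xi$ be in the orbit of $\sigma$.
\begin{itemize}
\item[(i)] The closed orbit in the closure of $G_1\xi$ is $G_1\lambda_{\theta}$. In particular, $\sigma$ is nilpotent if and only if $\theta$ is trivial on $(T^{r-1})^F$.
\item[(ii)] If $\lambda_{\theta}$ is regular, then $\xi$ is $G_1^F$-conjugate to $\lambda_{\theta}$.
\item[(iii)] If $(*)$ holds, then the semisimple part of $\xi$ is $G_1^F$-conjugate to $\lambda_{\theta}$.
\end{itemize}
\end{thm}
\begin{proof}
Put $\lambda=\lambda_{\theta}$. By Proposition~\ref{prop:localisation} there is a point $y\in Y(\xi,\lambda)$, so (i) follows from Lemma~\ref{lemm:coadjoint}(ii).

\vspace{2mm} Let $\xi_s$ denote $\xi$ in case (ii), and the semisimple part of $\xi$ in case (iii). Put $V_1=U_1\cap FU_1$. We claim that
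\begin{equation}\label{eq:v}
\bar y^{-1}\xi_s=v\lambda\quad\text{for some }v\in V_1.
\end{equation}
In case (ii), Proposition~\ref{prop:localisation} and Lemma~\ref{lemm:coadjoint}(iii) give $\bar y^{-1}\xi=v\lambda=v'\lambda$ with $v\in U_1$ and $v'\in FU_1$. Then $v^{-1}v'$ normalises $T_1$, so $v=v'$ by the Bruhat decomposition. In case (iii), $\bar y^{-1}\xi$ lies in $\lambda+\Lie\,V_1$, inside the Lie algebra of the solvable group $T_1V_1$. So its semisimple part is $V_1$-conjugate to an element of $\ft$, which must be $\lambda$.

\vspace{2mm} Now $x=\bar yv$ satisfies $L(x)\in FU_1$ and $x\lambda=\xi_s$. As $\lambda$ and $\xi_s$ are rational, $L(x)\in C(\lambda)\cap FU_1$. This group is trivial in case (ii), and $C(\lambda)$ is connected in case (iii). By Lang's theorem, $xC(\lambda)$ contains a rational point.
\end{proof}

If $\mathbb{G}$ is not a torus, a regular $\theta$ is non-trivial on $(T^{r-1})^F$. So part (i) contains the non-nilpotency theorem of \cite{Che20} for such groups, with no condition on the centre or on $p$.

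\section{Regular orbits and invariant characters}\label{sec:all orbits}

We first treat regular semisimple orbits, and then reach all the others by parabolic induction. Throughout this section $p$ is arbitrary.

\begin{lemm}\label{lemm:class function}
Let $\lambda\in\ft^{*F}$ be regular, and let $f$ be a class function on $K:=(TG^1)^F$ such that $f(zg)=\psi_{\lambda}(z)f(g)$ for all $z\in\fg^F$. If $f$ vanishes on $T^F$, then $f=0$.
\end{lemm}
\begin{proof}
We show by descending induction on $i\in\{1,\dots,r-1\}$ that $f$ vanishes on $T^F(G^i)^F$; the case $i=r-1$ is clear. Let $i\leq r-2$, and let $g=ty$ with $t\in T^F$ and $y\in(G^i)^F$. Denote the leading term of $y$ by $X$.

\vspace{2mm} For $0\leq j\leq i$, the roots with $\alpha(t)\equiv1\bmod\pi^j$ form an $F$-stable closed subsystem $\Phi_j$. Let $G(j)\supseteq T$ be the corresponding reductive subgroup, and let $\fg(j)=\bigoplus_{\alpha\in\Phi_j}\fg_{\alpha}$. For $1\leq m\leq r-1-j$, every $Z\in\fg(j)^F$ is the leading term of some $h\in(G(j)^m)^F$. Writing $h$ as a product of root elements and an element of $T$, we see that
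$$t^{-1}hth^{-1}\in G^{m+j},\quad\text{with leading term }D_jZ,$$
where $D_j$ multiplies $\fg_{\alpha}$ by the residue of $(\alpha(t)^{-1}-1)/\pi^j$. We shall use the identity $hgh^{-1}=t\cdot(t^{-1}hth^{-1})\cdot hyh^{-1}$.

\vspace{2mm} First take $j<i$ and $m=i-j$. Conjugation by $h$ replaces $X$ by $X+D_jZ$, and $D_j$ is bijective on the sum of the $\fg_{\alpha}$ with $\alpha\in\Phi_j\setminus\Phi_{j+1}$. So we may assume $X\in\ft\oplus\fg(i)$. Multiplying $t$ by an element of $(T^i)^F$ does not change $\Phi_i$, so we may even assume $X\in\fg(i)$. If $X=0$, then $f(g)=0$ by induction.

\vspace{2mm} If $X\neq0$, take $j=i$ and $m=r-1-i$. Then $hgh^{-1}=zg$ with $z=\Ad(\bar t)(D_iZ+[Z,X])\in\fg^F$, and $\lambda(z)=\lambda([Z,X])$. As $\lambda$ is regular, the form $\lambda([-,-])$ is non-degenerate on $\fg(i)$, so we can choose $Z$ with $\psi_{\lambda}(z)\neq1$. Hence $f(g)=0$.
\end{proof}

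The next statement is close to the results of Chen and Stasinski; see \cite[Proposition~3.9]{CS23} for $\GL_n$, and the discussion in \cite[Section~1]{Che26}. We give a proof that needs neither an invariant form nor general position.

\begin{prop}\label{prop:regular}
Let $\lambda\in\ft^{*F}$ be regular, and let $\Theta=\{\theta\mid\lambda_{\theta}=\lambda\}$. Then $\Ind_{\fg^F}^{G^F}\psi_{\lambda}$ is a linear combination of the $R_{T,U}^{\theta}$, $\theta\in\Theta$. In particular, each irreducible representation with orbit $G_1^F\lambda$ occurs in one of them, and $\psi_{\lambda}$ has non-zero multiplicity in one of them.
\end{prop}
\begin{proof}
Let $\widetilde K$ be the stabiliser of $\lambda$ in $G^F$. By Lemma~\ref{lemm:coadjoint}(iii), $\widetilde K=K\Gamma$, where $\Gamma$ is the stabiliser of $\lambda$ in $N_G(T)^F$. Let $\mathcal{C}$ be the space of class functions $f$ on $\widetilde K$ that vanish outside $K$ and satisfy $f(zg)=\psi_{\lambda}(z)f(g)$ for $z\in\fg^F$. By Lemma~\ref{lemm:class function}, restriction to $T^F$ embeds $\mathcal{C}$ in the space of $\Gamma$-invariant linear combinations of $\Theta$. So $\dim\mathcal{C}\leq\#(\Theta/\Gamma)$.

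\vspace{2mm} For $\theta\in\Theta$ let $\rho^{\theta}$ be the $\psi_{\lambda}$-isotypical part of $R_{T,U}^{\theta}$. By Theorem~\ref{thm:orbit}(ii) and Clifford theory, $R_{T,U}^{\theta}=\Ind_{\widetilde K}^{G^F}\rho^{\theta}$. By Proposition~\ref{prop:localisation}, $\rho^{\theta}$ can be computed on $Y(\lambda,\lambda)$. The reduction of this variety lies in $C(\lambda)U_1$, which is the disjoint union of the closed sets $cB_1$, $c\in C(\lambda)/T_1$. These sets are preserved by the right action of $T^F$ and are permuted freely by $\widetilde K/K$, so the character of $\rho^{\theta}$ is in $\mathcal{C}$.

\vspace{2mm} By Theorem~\ref{thm:Lusztig}, the $R_{T,U}^{\theta}$ for representatives $\theta$ of $\Theta/\Gamma$ are non-zero and pairwise orthogonal. So the $\rho^{\theta}$ span $\mathcal{C}$. Since $\Ind_{\fg^F}^{\widetilde K}\psi_{\lambda}\in\mathcal{C}$, the first assertion follows. For the other two, take the inner product of $\Ind_{\fg^F}^{G^F}\psi_{\lambda}$ with one of its constituents, and with itself.
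\end{proof}

\begin{thm}\label{thm:every orbit}
For every $\xi\in\fg^{*F}$ there are $T$, $U$ and $\theta$ such that $\xi(\fu)=0$ and $\psi_{\xi}$ has non-zero multiplicity in $R_{T,U}^{\theta}$. In particular, every orbit is the orbit of a constituent of a higher Deligne--Lusztig representation.
\end{thm}
\begin{proof}
Let $P_1=M_1N_1$ be minimal among the $F$-stable parabolic subgroups of $G_1$ with $\xi(\fn)=0$, where $M_1$ is an $F$-stable Levi subgroup; we allow $P_1=G_1$. Put $\lambda=\xi|_{\fm}$. By minimality, there is no non-central cocharacter $\nu$ of $M_1$, defined over $\Fq$, such that $\lambda$ vanishes on the positive weight spaces of $\nu$.

\vspace{2mm} We claim that $\lambda$ is regular semisimple for $M_1$. If its orbit were not closed, Kempf's theorem \cite[4.2]{Kem78} would give a cocharacter over $\Fq$ along which $\lambda$ has a limit outside its orbit; this would be a $\nu$ as above. So the orbit is closed, and by Lemma~\ref{lemm:coadjoint} the group $C_{M_1}(\lambda)^{\circ}$ is reductive of maximal rank. Choose in it an $F$-stable Borel subgroup containing an $F$-stable maximal torus $T_1$; then $\lambda\in\ft^*$. If this Borel subgroup had any roots, the sum of their coroots would again be a $\nu$ as above. This proves the claim.

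\vspace{2mm} Lift $T_1$ to an $F$-stable maximal torus $T$, let $P=MN$ be the lift of $P_1$ with $T\subseteq M$, and take $U=U_MN$, where $TU_M$ is a Borel subgroup of $M$. Then $\xi(\fu)=0$. By Proposition~\ref{prop:regular} for $M$, there is a $\theta$ with $\lambda_{\theta}=\lambda$ such that $\psi_{\lambda}$ has multiplicity $m\neq0$ in the representation $R_{T,U_M}^{\theta}$ of $M^F$. By Theorem~\ref{thm:orbit}(ii), the restriction of $R_{T,U_M}^{\theta}$ to $\fm^F$ is $m\sum_{\lambda'\in M_1^F\lambda}\psi_{\lambda'}$.

\vspace{2mm} Lang's theorem gives $Y=G^F\times_{P^F}(Y\cap P)$, and $Y\cap P$ is the inverse image of $Y\cap M$ under $P\to M$. Hence $R_{T,U}^{\theta}=\Ind_{P^F}^{G^F}R_{T,U_M}^{\theta}$ (see also \cite[Section~3]{Cha24}). By Mackey's formula, the multiplicity of $\psi_{\xi}$ in $R_{T,U}^{\theta}$ is
$$m\cdot\#\{g\in G_1^F/P_1^F\mid (g^{-1}\xi)(\fn)=0,\ (g^{-1}\xi)|_{\fm}\in M_1^F\lambda\}.$$
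The set on the right contains the trivial coset.
\end{proof}

A character of the additive group $\fg^F$ is called \emph{invariant} if it is fixed by $G_1^F$. The irreducible invariant characters, that is, the minimal non-zero ones, are the sums $\Psi=\sum_{\xi\in\Omega}\psi_{\xi}$ over the orbits $\Omega$. So we obtain the following; for $\cO_r=\Fq[\pi]/\pi^2$ it is the conjecture of \cite{Let09}, as stated in \cite[Section~5]{CS17} and \cite[Section~6]{Che20}.

\begin{coro}\label{coro:Letellier}
For every irreducible invariant character $\Psi$ of $\fg^F$ there are $T$, $U$ and $\theta$ such that $\langle\Psi,R_{T,U}^{\theta}|_{\fg^F}\rangle_{\fg^F}\neq0$.
\end{coro}

\section{Missing representations}\label{sec:missing}

In this section we consider, as in \cite{Sta11}, all the varieties $L^{-1}(xU)$ with $x\in G$. Up to equivariant isomorphism this family is independent of $U$, and it contains every $L^{-1}(FU)$.

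\begin{defi}
An irreducible representation of $G^F$ is \emph{visible} if it occurs in $H_c^i(L^{-1}(xU))$ for some $x$, $U$ and $i$. For an orbit $\Omega\subseteq\fg^{*F}$ we put
$$v(\Omega)=\sum_{\sigma\ \mathrm{visible}}(\dim\sigma)^2\Big/\sum_{\sigma}(\dim\sigma)^2,$$
where $\sigma$ runs over the irreducible representations with orbit $\Omega$.
\end{defi}

Thus $v(\Omega)$ is the proportion of the Plancherel measure over $\Omega$ that is visible, and $v(\Omega)>0$ by Theorem~\ref{thm:every orbit}. Lemma~\ref{lemm:vanishing}, with $S'=\emptyset$, gives the following test:
\begin{itemize}
\item[(T)] If $H\cap U'$ detects $\chi$ for every conjugate $U'$ of $U$, then no representation containing $\chi$ is visible.
\end{itemize}
For $\xi\in\fg^*$, let $\cB_{\xi}$ be the projective variety of Borel subgroups of $G_1$ whose nilradical is killed by $\xi$. It is non-empty by Lemma~\ref{lemm:coadjoint}(i).

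\begin{thm}\label{thm:bound}
Let $\xi\in\Omega$, and suppose that $\cB_{\xi}$ is connected or that $(*)$ holds. Let $A_1\subseteq C(\xi)$ be a connected commutative $F$-stable closed subgroup contained in the unipotent radical of every member of $\cB_{\xi}$. Then $v(\Omega)\leq q^{-\dim A_1}$.
\end{thm}
\begin{proof}
If $\xi=0$, then $A_1=1$; so assume $\xi\neq0$. Let $H$ be the inverse image of $A_1$ in $G$ if $r=2$, and the inverse image of $\Lie\,A_1$ in $G^{r-2}$ if $r\geq3$. Put $\bar A=H/G^{r-1}$; this is a connected commutative unipotent group of dimension $\dim A_1$. A commutator of an element of $G^1$ with one of $H$ lies in $G^{r-1}$. It has the form $X-\Ad(a)X$ with $a\in A_1$, or $[X,a]$ with $a\in\Lie\,A_1$, so it is killed by $\xi$. Hence $\cA:=H/\ker\xi$ is a central extension of $\bar A$ by $G^{r-1}/\ker\xi=\Ga$, on which $G^1$ acts trivially.

\vspace{2mm} Let $B'\in\cB_{\xi}$, and let $U'$ be a conjugate of $U$ lifting its unipotent radical. Then $U'\cap H\to\bar A$ is surjective, with kernel $\fu'\subseteq\ker\xi$. So we get a homomorphic section
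$$\iota_{B'}\colon\bar A\longrightarrow\cA.$$
It does not depend on the lift $U'$, since two lifts are $G^1$-conjugate.

\vspace{2mm} We claim that it does not depend on $B'$ either. Using local sections of $G\to G_1/B_1$ and a section of $U^{r-2}\to U^{r-2}/U^{r-1}$, we see that $B'\mapsto\iota_{B'}(a)$ is a morphism for each $a\in\bar A$. As $\cA$ is affine, it is constant on the connected components of $\cB_{\xi}$. This settles the case where $\cB_{\xi}$ is connected. Under $(*)$, let $\xi=s+e$ be the Jordan decomposition. Then $B'\mapsto B'\cap C(s)$ identifies each component of $\cB_{\xi}$ with the Springer fibre of $e$ in $C(s)$. Fix a Borel subgroup $B''$ in this Springer fibre, and lift one of its maximal tori to $G$. Each component of $\cB_{\xi}$ has a member $B'\supseteq B''$, and the lift $U'$ defined by our torus contains the product $U''$ of the root subgroups of $B''$. Since $A_1\subseteq C(s)\cap U'_1=U''_1$, the section $\iota_{B'}$ can be computed inside $U''$. This proves the claim.

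\vspace{2mm} So we have a canonical section $\iota$, which commutes with $F$, and $\cA=\iota(\bar A)\times\Ga$. Let $\varphi\colon H\to\cA$ be the quotient map. The irreducible representations of $H^F$ over $\psi_{\xi}$ are the characters $\chi_{\kappa}=(\kappa\times\psi)\circ\varphi$, with $\kappa$ a character of $\bar A^F$. Let $\kappa\neq1$, and let $U'$ be any conjugate of $U$. If $\xi(\fu')\neq0$, then $\fu'\subseteq H\cap U'$ maps onto $\Ga$. Otherwise $H\cap U'$ maps onto $\iota(\bar A)$, with kernel $\fu'$. In both cases $H\cap U'$ detects $\chi_{\kappa}$.

\vspace{2mm} By (T), the $\psi_{\xi}$-isotypical part of a visible $\sigma$ is therefore $\chi_1$-isotypical. If $e_{\sigma}$ is its dimension, then $\dim\sigma=e_{\sigma}\cdot\#\Omega$, and Frobenius reciprocity gives
$$\sum_{\sigma\ \mathrm{visible}}e_{\sigma}\dim\sigma\leq[G^F:H^F],\qquad\sum_{\sigma}e_{\sigma}\dim\sigma=[G^F:\fg^F].$$
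Thus $v(\Omega)\leq1/\#\bar A^F=q^{-\dim A_1}$.
\end{proof}

\begin{coro}\label{coro:missing}
We have:
\begin{itemize}
\item[(i)] If $\mathbb{G}$ is not a torus, then for every $p$ there is a nilpotent orbit with $v(\Omega)\leq1/q$.
\item[(ii)] If $(*)$ holds, then $v(\Omega)\leq1/q$ for every non-semisimple orbit $\Omega$.
\end{itemize}
\end{coro}
\begin{proof}
(i) Take $B$ to be $F$-stable. Choose a rational $\xi\in\fb^{\perp}$ that is non-zero on $\fg_{-\alpha}$ for each simple root $\alpha$. The elements of $\fb^{\perp}$ with this property are permuted by $B_1$, and none of them vanishes on $\Ad(w)\fu$ for a Weyl group element $w\neq1$. So $\cB_{\xi}=\{B_1\}$ by the Bruhat decomposition. Let $A_1$ be the product of the root subgroups of the highest roots of the components of $\Phi$. It acts trivially on $\fb^{\perp}$, whose weights are the positive roots, so Theorem~\ref{thm:bound} applies.

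\vspace{2mm} (ii) Let $\xi=s+e\in\Omega$, with $e\neq0$, and let $c\in k$. By equivariance, $\epsilon(ce)$ fixes $e$. It also commutes with the connected centre of the Levi subgroup $C(s)$, so it lies in $C(s)$. If $B'\in\cB_{\xi}$, then $e$ is in the nilradical of $\Lie\,B'$. A cocharacter defining $B'$ contracts $ce$ to $0$, hence $\epsilon(ce)$ to $1$; so $\epsilon(ce)$ is in the unipotent radical of $B'$. Thus the intersection of $C(\xi)$ with all these unipotent radicals is an $F$-stable unipotent group of positive dimension. Take $A_1$ to be the connected centre of its identity component.
\end{proof}

\begin{remark}
For $\GL_n$ we can take $A_1$ to be the unipotent radical of $k[\xi]^{\times}$. If $\xi$ is regular nilpotent, this gives $v(\Omega)\leq q^{1-n}$, and for $r=2$ equality holds. Indeed, the stabiliser of $\psi_{\xi}$ is then generated by $H^F$ and the scalars. So a representation containing $\chi_1$ is induced from a linear character of this stabiliser extending $\chi_1$. By Mackey's formula it has a non-zero $U^F$-fixed vector, where $U$ is an $F$-stable lift of the unipotent radical of the unique member of $\cB_{\xi}$; hence it occurs in the cohomology of $L^{-1}(U)$. In particular the constant $1/q$ cannot be improved.
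\end{remark}

We can now decide for which orbits nothing is missing.

\begin{thm}\label{thm:complete}
Assume $(*)$. All the irreducible representations with orbit $\Omega$ are visible if and only if $\Omega$ is regular semisimple, or $\Omega$ is semisimple and $r=2$. In these cases each of them occurs in some $R_{T,U}^{\theta}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:regular} and Corollary~\ref{coro:missing}(ii), we may assume that $\lambda\in\Omega$ is semisimple and not regular. Lift $J_1:=C(\lambda)$ to an $F$-stable Levi subgroup $J$ of $G$, and let $J'$ be the subgroup given by its derived group scheme. Recall that $\lambda$ kills $\Lie\,J'_1$ and $[\fj,\fg]$.

\vspace{2mm} Case-I ($r=2$). Put $K=JG^1$, and let $\varphi\colon K\to\cA:=K/J'\ker\lambda$. The group $\cA$ is commutative and contains $G^1/\ker\lambda$, so $\psi_{\lambda}$ extends to a character $\chi=\vartheta\circ\varphi$ of $K^F$. By Clifford theory, the representations with orbit $\Omega$ are the $\Ind_{K^F}^{G^F}(\chi\otimes\rho)$, with $\rho$ an irreducible representation of $J_1^F$. By \cite[7.7]{DL76}, $\rho$ occurs in a Deligne--Lusztig representation $R_{T_1}^{J_1}(\theta_1)$. Lift $T_1$ to an $F$-stable maximal torus $T\subseteq J$, take any $U$, and put $\theta=\chi\theta_1$, so that $\lambda_{\theta}=\lambda$. It suffices to show that the $\psi_{\lambda}$-isotypical part of $R_{T,U}^{\theta}$ is $\chi\otimes R_{T_1}^{J_1}(\theta_1)$.

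\vspace{2mm} We compute it on $Y(\lambda,\lambda)$. The group $V=U\cap FU$ acts on this variety on the right, and \eqref{eq:v} gives $Y(\lambda,\lambda)/V=(Y\cap K)/(V\cap K)$. As $V$ and $V\cap K$ are connected and unipotent, we may replace $Y(\lambda,\lambda)$ by $Y\cap K$. Since $\varphi$ is trivial on $FU\cap K=(FU\cap J)\cdot F\fu$, it maps $Y\cap K$ into $\cA^F$. Multiplication by the locally constant function $\vartheta\circ\varphi$ then identifies $H_c^*(Y\cap K)$ with its twist by $\chi$, for both $K^F$ and $T^F$. So the part we want is $\chi\otimes H_c^*(\fg^F\backslash(Y\cap K))_{\theta_1}$. By Lemma~\ref{lemm:vanishing}(i), the variety $\fg^F\backslash(Y\cap K)$ is a bundle of affine spaces over $J_1\cap L^{-1}(FU_1)$, which is the variety defining $R_{T_1}^{J_1}$. This proves Case-I.

\vspace{2mm} Case-II ($r\geq3$). We construct a character to which (T) applies; the subgroup is modelled on those in Yu's construction \cite{Yu01}. Choose an $F$-stable maximal torus $T\subseteq J$ with $T_1$ contained in an $F$-stable Borel subgroup $B_J$ of $J_1$. Let $P\supseteq T$ be the parabolic subgroup of $G$ defined by the sum of the coroots of $B_J$, and let $N$ be the product of its root subgroups of positive weight. Then $\fj\cap\fn$ is the nilradical of $\Lie\,B_J$. Let $A\subseteq J'\cap N$ be the product of the root subgroups of the highest roots of the components of $\Phi_{\lambda}$. All these groups are $F$-stable. Let $\eta\in\fg^{*F}$ correspond to an element of $\fj\cap\fn$ with non-zero component in each simple root space of $B_J$. Then $\eta(\fn)=0$, the group $A_1$ fixes $\eta$, and, as in Corollary~\ref{coro:missing}(i), $B_J$ is the only Borel subgroup of $J_1$ whose nilradical is killed by $\eta$.

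\vspace{2mm} Let $H_0=J^{r-2}N^{r-2}G^{r-1}$, the inverse image of $\fj+\fn$ in $G^{r-2}$. Let $\cA_0$ be the quotient of $H_0\times\Ga$ by the subgroup generated by $J'^{r-2}$, $N^{r-2}$ and the elements $(z,-\lambda(z))$, $z\in G^{r-1}$. Since $\lambda([-,-])$ vanishes on $\fj+\fn$, the commutators of $H_0$ lie in $\ker\lambda\subseteq G^{r-1}$, so $\cA_0$ is a commutative group.

\vspace{2mm} The map $\Ga\to\cA_0$ is injective. To see this we must check that $\lambda(jn)=0$ whenever $j\in J'^{r-2}$, $n\in N^{r-2}$ and $jn\in G^{r-1}$. The leading term of $n$ is then in $\fj\cap\fn$. After moving an element of $(J'\cap N)^{r-2}$ from $n$ to $j$, both factors lie in $G^{r-1}$, and both are killed by $\lambda$.

\vspace{2mm} Define a homomorphism $f\colon H_0\to\cA_0$ by sending $h$, with leading term $u$, to the class of $(h,\eta(u))$. Then $f=\lambda$ on $G^{r-1}$, $f=0$ on $N^{r-2}$, and $f(h)=\eta(u)$ on $J'^{r-2}$. If $g\in G^1$ has leading term $X$, then
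\begin{equation}\label{eq:conj}
f(ghg^{-1})=f(h)+\lambda([X,u]).
\end{equation}
The group $A$ normalises $H_0$ and preserves $f$, because $A_1$ fixes $\lambda$ and $\eta$; moreover $f=0$ on $A^{r-3}\cap H_0=A^{r-2}$. So, with $H=A^{r-3}H_0$ and $\bar A=A^{r-3}/A^{r-2}$, we have an $F$-equivariant homomorphism
$$\varphi\colon H\longrightarrow\bar A\times\cA_0,\qquad ah\longmapsto(aA^{r-2},f(h)).$$
Let $\vartheta$ be a character of $\bar A^F\times\cA_0^F$ that is non-trivial on $\bar A^F$ and equals $\psi$ on $\Ga^F$, and put $\chi=\vartheta\circ\varphi$. Then $\chi$ extends $\psi_{\lambda}$, so the constituents of $\Ind_{H^F}^{G^F}\chi$ have orbit $\Omega$. It remains to show that $H\cap U'$ detects $\chi$ for every conjugate $U'$ of $U$. Let $B'$ be the Borel subgroup of $G_1$ with unipotent radical $U'_1$.

\vspace{2mm} If $\lambda(\fu')\neq0$, then $\fu'$ maps onto $\Ga$ and we are done. So assume $\lambda(\fu')=0$; then $B'\cap J_1$ is a Borel subgroup of $J_1$. Lift one of its maximal tori to $J$, taking $T$ if $B'\cap J_1=B_J$, and let $U_0$ be the lift of $U'_1$ defined by this torus. Then $U'=gU_0g^{-1}$ for some $g\in G^1$, with leading term $X$, say.

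\vspace{2mm} If $\eta(\fu'\cap\fj)\neq0$, then by \eqref{eq:conj} the group $g(U_0\cap J)^{r-2}g^{-1}$ maps onto $\Ga$ through the linear form $\eta$, and we are done. So assume $\eta(\fu'\cap\fj)=0$. Then $B'\cap J_1=B_J$, so $T$ normalises $U_0$ and $A\subseteq U_0$.

\vspace{2mm} If $\lambda([X,\fu'\cap\fn])\neq0$, then by \eqref{eq:conj} the group $g(U_0\cap N)^{r-2}g^{-1}$ maps onto $\Ga$ through the linear form $\lambda([X,-])$, and we are done. Otherwise $X$ has no component in $\fg_{-\alpha}$ for any root $\alpha\notin\Phi_{\lambda}$ of $\fu'\cap\fn$; that is, $X\in\fj+\fp+\Lie\,B'$. After multiplying $g$ on the right by an element of $(TU_0)^1$, we may thus write $g=g_2g_Jg_P$ with $g_2\in G^2$, $g_J\in J^1$ and $g_P\in P^1$.

\vspace{2mm} Let $a\in A^{r-3}$. We have $g_Pag_P^{-1}\in aN^{r-2}$, so this element lies in $H$ and has the same image as $a$ under $\varphi$. Next, conjugation by $g_J$ and by $g_2$ preserves $H$ and $\varphi$. On $H_0$ this follows from \eqref{eq:conj}. On $A^{r-3}$, the commutator of $g_J$ with $a$ lies in $J'^{r-2}$, and its leading term is killed by $\eta$ because $A_1$ fixes $\eta$; the commutator of $g_2$ with $a$ lies in $G^{r-1}$, and it is killed by $\lambda$ because $A_1$ fixes $\lambda$. Hence $gA^{r-3}g^{-1}\subseteq H\cap U'$, and $\varphi$ maps this group onto $\bar A$, with connected kernel. So $H\cap U'$ detects $\chi$ in this case too, which completes the proof.
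\end{proof}

\section{Flags and exhaustion}\label{sec:flags}

Nothing is missing once $U$ is replaced by its last reduction kernel. This holds for every $\mathbb{G}$ and $\cO$:

\begin{prop}\label{prop:last kernel}
Every irreducible representation of $G^F$ occurs in $H_c^*(L^{-1}(FU^{r-1}))$, for a suitable Borel subgroup $TU$ with $T$ an $F$-stable maximal torus.
\end{prop}
\begin{proof}
By Lang's theorem, $L^{-1}(FU^{r-1})=G^F\times_{\fg^F}(\fg\cap L^{-1}(F\fu))$. As in the proof of Lemma~\ref{lemm:vanishing}, the $\psi_{\xi}$-isotypical part of the cohomology of $\fg\cap L^{-1}(F\fu)$ is zero if $\xi(\fu)\neq0$. If $\xi(\fu)=0$, it is the cohomology of the affine space $F\fu$. Hence
$$H_c^*(L^{-1}(FU^{r-1}))=\sum_{\xi\in\fg^{*F},\ \xi(\fu)=0}\Ind_{\fg^F}^{G^F}\psi_{\xi}.$$
By Theorem~\ref{thm:every orbit}, any given $\xi$ appears in this sum for some $T$ and $U$.
\end{proof}

From now on let $\cO=\Fq[[\pi]]$, and let $\mathbb{G}=\GL_n$ or $\SL_n$ with $n\geq2$. We recall the construction of \cite[Section~5]{Che20}. A complete flag $\cF$ of $k$-subspaces of $(k[\pi]/\pi^r)^n$ is \emph{admissible} if its stabiliser in $G$ is not reductive; let $U_{\cF}$ be the unipotent radical of the stabiliser. An \emph{admissible triple} $(\cF,C,\theta)$ consists of such a flag, an $F$-stable Cartan subgroup $C$ of $N_G(U_{\cF})^{\circ}$, and an irreducible character $\theta$ of $C^F$. One puts
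$$R_{\cF,C}^{\theta}=H_c^*(L^{-1}(FU_{\cF}))\otimes_{\Ql[C^F]}\theta.$$

\begin{thm}\label{thm:flags}
For every $p$, each irreducible representation $\sigma$ of $\GL_n(\cO_r)$ or $\SL_n(\cO_r)$ is a constituent of $R_{\cF,C}^{\theta}$ for some admissible triple $(\cF,C,\theta)$.
\end{thm}
\begin{proof}
Since $\sum_{\theta}\theta(1)R_{\cF,C}^{\theta}=H_c^*(L^{-1}(FU_{\cF}))$, it suffices to find an admissible $\cF$ such that $\sigma$ occurs in this virtual representation and some $C$ exists. If $U_{\cF}$ is normalised by an $F$-stable maximal torus $T$ of $G$, we can take $C=T$, which is a Cartan subgroup of $G$ (see the proof of \cite[Theorem~5.2]{Che20}). If $U_{\cF}$ is $F$-stable, then $C$ exists by Lang's theorem, and $H_c^*(L^{-1}(U_{\cF}))=\Ind_{U_{\cF}^F}^{G^F}1$.

\vspace{2mm} As in \cite{Che20}, we use flags obtained by ordering the basis $\{\pi^av_j\}$, where $v_1,\dots,v_n$ is the standard basis. Let $T$ be the diagonal torus and $U$ the upper unitriangular group, and regard $T_1$ as a group of constant matrices. The operators $\pi^aE_{ij}$ have disjoint supports in our basis. So the matrices preserving the flag of an order $\preceq$ are spanned by those $\pi^aE_{ij}$ for which
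$$\pi^{a+b}v_i\preceq\pi^bv_j\quad\text{for all }0\leq b<r-a.$$
We translate flags by elements of $G$ when another pair $(T,U)$ is needed.

\vspace{2mm} Case-I ($r\geq3$). Begin the order with
$$v_1,\ \pi^{r-1}v_1,\ v_2,\ \pi^{r-1}v_2,\ \dots,\ v_n,\ \pi^{r-1}v_n,\ \pi v_n,\ \pi v_{n-1},\ \dots,\ \pi v_1,$$
and continue arbitrarily. For $1\leq a\leq r-2$ the condition fails at $b=0$. For $a=r-1$ it holds exactly when $i<j$. For $a=0$, the values $b=0$ and $b=1$ force $i=j$. So the stabiliser is $T_1U^{r-1}$, and we conclude by Proposition~\ref{prop:last kernel}.

\vspace{2mm} Case-II ($r=2$, $n\geq3$). Use the order
\begin{equation}\label{eq:order}
v_1,\ \dots,\ v_n,\ \pi v_n,\ \dots,\ \pi v_3,\ \pi v_1,\ \pi v_2.
\end{equation}
Only the $E_{ii}$ and $E_{12}$ satisfy the condition, so $U_{\cF}=1+kE_{12}$. The restriction of $\sigma$ to the abelian group $1+\sum_{j\geq2}\cO_2E_{1j}$ contains a character, which is given by a vector in $\cO_2^{n-1}$. As $n-1\geq2$, conjugation by $\SL_{n-1}(\cO_2)$ can make the first coordinate of this vector zero. So $\sigma$ has a non-zero $U_{\cF}^F$-fixed vector.

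\vspace{2mm} Case-III ($r=n=2$). For $\SL_2$, use the order $\pi v_1,v_2,v_1,\pi v_2$. The condition is satisfied by $E_{11}$, $E_{22}$, $\pi E_{11}$ and $\pi E_{12}$ only. So the stabiliser in $G$ is $T_1U^1$, and Proposition~\ref{prop:last kernel} applies again.

\vspace{2mm} For $\GL_2$, suppose first that the orbit of $\sigma$ is scalar. Then $\sigma$ occurs in some $R_{T,U}^{\theta}$ by Theorem~\ref{thm:complete}, and the order $v_1,\pi v_1,v_2,\pi v_2$ gives $U_{\cF}=U$. If the orbit is not scalar, then $\sigma$ contains a character of $U^F\cong\cO_2$ that is non-trivial on $\pi\cO_2$. After conjugation by $T^F$ this character is $x_0+x_1\pi\mapsto\psi(x_1)$, which is trivial on $\Fq$. So $\sigma$ has a non-zero vector fixed by $1+\Fq E_{12}$, and we use the order \eqref{eq:order}.
\end{proof}

\end{document}
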